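\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\fn}{\mathbf n}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\Kom}{\operatorname{Kom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Kobh}{\operatorname{Kob}_{/h}}
\newcommand{\br}[1]{[\![#1]\!]}

\begin{document}

\title[Invariance of the colored Khovanov bracket]
{Invariance of the colored Khovanov bracket without movie moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Beliakova and Wehrli that their
two--parameter formal Khovanov bracket is an invariant of colored framed links.
Earlier proofs rest on the functoriality of Khovanov homology, and hence on the
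Carter--Saito theorem. We replace functoriality by an Euler characteristic
count, which applies once the annuli defining the differential have been cut
into disks.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Kho}, Khovanov lifted the cabling formula for the colored Jones
polynomial to a complex. Its terms are the Khovanov homology groups of cables,
and its differential removes two neighboring strands by means of the annulus
between them. Mackaay and Turner \cite{MT} studied the analogous complex for
Bar--Natan's theory mod $2$. Beliakova and Wehrli \cite{BW} (see also
\cite[Chapter 6]{W}) carried out the construction for the formal bracket of
\cite{BN}, settled the signs, and introduced two parameters into the
differential.

In these papers, invariance is deduced from the fact that isotopic surfaces in
$\R^3\times I$ induce the same map up to sign. This functoriality theorem
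requires the classification of Carter and Saito \cite{CS} and a check of their
fifteen movie moves. In \cite{BW} it serves to commute two annuli, to evaluate
the tori that occur in the sign argument, and to carry annuli along an isotopy
of the link. The shortest deduction we know is Caprau's \cite{Ca}, for the
undeformed differential. She avoids signs by using foams over $\Z[i]$, at the
price of a stronger functoriality theorem.

Here we show that no functoriality theorem is needed.

\subsection*{Main results}
Let $L_\fn$ be an oriented framed link with colors $\fn=(n_1,\dots,n_l)$, and
let $D$ be a diagram of it in blackboard framing. For integers $\alpha,\beta$,
the colored bracket $\br{D_\fn}_{\alpha,\beta}$ is a complex over Bar--Natan's
homotopy category $\Kobh$ with coefficients in $\Z[1/2]$. Its definition,
recalled in Section \ref{colored}, involves a \emph{satisfactory} choice of
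signs. We prove Theorem 1 of \cite{BW} together with the sign lemma
\cite[Lemma 2.1]{BW} on which it depends.

\begin{Thm}[Beliakova--Wehrli]\label{main}
Satisfactory choices of signs exist. For any such choice and any
$\alpha,\beta$, the bracket $\br{D_\fn}_{\alpha,\beta}$ is a complex, and its
isomorphism class in $\Kom(\Mat(\Kobh))$ depends only on $\alpha$, $\beta$ and
the colored framed oriented link $L_\fn$.
\end{Thm}

For $(\alpha,\beta)=(1,0)$ the proof also works over $\Z$.

The idea is to cut every annulus at many places, and to perform all these cuts
first. The rest of the movie takes place in separate disks, and in each of them
it erases unknotted circles from a braid. For degree reasons there is only one
way to do this, up to sign. So a single proposition shows that annulus maps
commute, up to sign, both with each other and with Reidemeister moves. The signs
are then fixed by cancelling an epimorphism. We use no isotopies of surfaces in
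four dimensions.

Several ingredients are borrowed. Lemma \ref{deaths} is a variant of the
rigidity argument with which Bar--Natan \cite[Section 8]{BN} and Khovanov
\cite{Kh2} treat individual movie moves; see also \cite{CMW}. Lemma
\ref{handle} is well known. The movie of the annulus is the usual one, as in
\cite[Section 3]{MT}. The identity in Lemma \ref{epi} appears in
\cite[Section 2]{Kho} and \cite[Lemma 2.1]{BW}, and annulus maps are split along
tangle decompositions in \cite[Section 4]{Ca}; there both facts are derived
from functoriality. Our contribution is the cutting argument of Proposition
\ref{cut}, which makes the rigidity argument sufficient by itself.

\subsection*{Plan of the paper}
Section \ref{bn} fixes notation for the bracket of a tangle and proves two
local lemmas. Section \ref{colored} defines the colored bracket. Section
\ref{inv} contains the cutting argument and the proof of Theorem \ref{main}.

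\section{The bracket of a tangle}\label{bn}

In this section the coefficients are integers.

\subsection{Bar--Natan's complex}
To an oriented tangle diagram $T$, Bar--Natan \cite{BN} assigns a complex
$\Kh(T)$. Its terms are sums of crossingless diagrams, and its maps are linear
combinations of cobordisms in $\R^2\times I$, taken up to isotopy and local
relations. We need three of these relations. A sphere is $0$. A torus is $2$.
Twice a tube is the sum of the two ways of cutting it and adding a handle on
one side (neck cutting). If $T$ has $2N$ end points, a cobordism $F$ has degree
$\chi(F)-N$. The category of such complexes and homotopy classes of chain maps
is denoted $\Kobh$.

We use the following facts \cite[Theorems 1--3]{BN}.
\begin{itemize}
\item A Reidemeister move induces an isomorphism of degree $0$ in $\Kobh$.
\item If a diagram is glued from tangles, its complex is the tensor product of
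their complexes. Gluing acts on chain maps and homotopies as a tensor product
does, and it adds degrees.
\end{itemize}

A \emph{movie} is a sequence of planar isotopies, Reidemeister moves, oriented
saddles, and births and deaths of small circles. Each move induces its local
map tensored with the identity, so a movie induces a morphism in $\Kobh$.
In particular, \emph{moves in disjoint disks commute}.

\subsection{Handles}
For a point $P$ of a diagram which is not a crossing, let $H(P)$ be the identity
cobordism with a small handle attached at $P$. Suppose that a saddle $S$
produces two arcs containing points $P$ and $P'$, and let $\bar S$ be the
reverse saddle. Then $S\bar S$ is a tube between these arcs, and neck cutting
gives
\begin{equation}\label{neck}
2S\bar S=H(P)+H(P').
\end{equation}

\begin{lem}\label{handle}
If $P$ and $P'$ lie on the same strand, on the two sides of a crossing, then
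$H(P')=-H(P)$ in $\Kobh$.
\end{lem}

\begin{proof}
The complex of the crossing is a saddle $S$ between its two smoothings. In both
smoothings $P$ and $P'$ lie on different arcs. By (\ref{neck}), applied to $S$
and to $\bar S$, the map $2\bar S$ is a null--homotopy of $H(P)+H(P')$.
\end{proof}

\subsection{Deaths}
Call a tangle diagram \emph{braidlike} if, for some division of its boundary
into a top and a bottom, it is isotopic rel boundary to a braid. The strands may
be oriented arbitrarily. Cables of braidlike diagrams are braidlike.

\begin{lem}\label{deaths}
Let $B$ be braidlike and let $\hat B$ be any tangle diagram. Any two movies from
$\hat B$ to $B$ without saddles and births induce the same morphism in $\Kobh$,
up to sign.
\end{lem}

\begin{proof}
Let $k$ be the number of closed components of $\hat B$. Such a movie contains
$k$ deaths, so its map $f$ lies in the group $M$ of morphisms
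$\Kh(\hat B)\to\Kh(B)$ of degree $k$. Reading the movie backwards, we see that
$\hat B$ is isotopic to the split union of $B$ and $k$ trivial circles.

Let $b$ be a braid on $N$ strands isotopic to $B$. Gluing $b^{-1}$ on top is a
degree--preserving equivalence of categories, whose inverse is gluing $b$. Hence
$M$ is isomorphic to the group of morphisms of degree $k$ from the trivial braid
with $k$ extra circles to the trivial braid. These two diagrams have no
crossings, so this group is spanned by cobordisms with $N+k$ boundary circles
and Euler characteristic $N+k$. Such a cobordism either contains a sphere and
vanishes, or consists of $N+k$ disks and some tori. In either case it is a
multiple of the unique cobordism made of disks alone. Thus $M$ is cyclic. Fix a
generator $g$ and write $f=mg$ with $m\in\Z$.

Now glue on $b^{-1}$, close up, and pass to integral Khovanov homology. The
target of $f$ becomes the homology $V\cong\Z^{2^N}$ of an unlink. Reidemeister
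moves induce isomorphisms. A death induces a surjection, because the counit
$\Z[x]/(x^2)\to\Z$ is split surjective. So $f$ induces a surjection onto $V$,
and $V=mV$. Therefore $m=\pm1$ and $f=\pm g$.
\end{proof}

\section{The bracket of a colored link}\label{colored}

From now on we invert $2$, unless stated otherwise.

\subsection{Cables and pairings}
Replace the $i$--th component of $D$ by $n_i$ parallel strands. Orient them
alternately, the leftmost one like $D$. A \emph{pair} consists of two neighboring
strands in the cable of one component, and a \emph{pairing} is a set of disjoint
pairs. For a pairing $s$, let $D^s$ be the cable with all strands of $s$ erased.

The graph $\Gamma_\fn$ has the pairings as vertices. It has an edge
$e\colon s\to t$ whenever $t=s\cup\{\pi\}$ for a pair $\pi\notin s$. The two
orders of adding two pairs form a \emph{square}.

\subsection{Annulus maps}\label{annulus}
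Let $e\colon s\to t$ add the pair $\pi$. The strands of $\pi$ bound a thin band
which follows a component of $D$. Choose a base point on this component, away
from the crossings. The annulus from $D^s$ to $D^t$ is presented by the following
movie.
\begin{enumerate}
\item A saddle $S$ cuts the band at the base point and turns it into a strip. The
end of the strip just after the base point is called the \emph{tip}.
\item The other end stays fixed, while the tip is retracted along the strip until
only a small circle is left. This takes planar isotopies and second Reidemeister
moves, and induces an isomorphism $\theta$.
\item The circle dies. We denote this map by $\varepsilon$.
\end{enumerate}
The \emph{annulus map} is
$$a_e=\pm\,\varepsilon\,\theta\, S\colon\Kh(D^s)\longrightarrow\Kh(D^t).$$
A choice of these signs is \emph{satisfactory} if every square of $\Gamma_\fn$
anticommutes.

\begin{rem}
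In \cite{BW} the map of an edge is defined, up to sign, by an arbitrary movie of
the annulus; that this makes sense is an instance of functoriality. So the maps
and the satisfactory choices of \cite{BW} are exactly those above. If the movie
above is taken as the definition, functoriality is not needed even here.
Independence of the base point will follow from Proposition \ref{cut}.
\end{rem}

\begin{lem}\label{epi}
The map $a_e$ is a split epimorphism.
\end{lem}

\begin{proof}
Take $P$ on the fixed end of the strip and $P'$ on the tip. The side of the strip
from $P$ to $P'$ runs once around a closed curve of $D^s$, so it passes through
crossings an even number of times. By Lemma \ref{handle} and (\ref{neck}), we
have $S\bar S=H(P)$. This commutes with $\theta$, which takes place away from
$P$. If $\iota$ is the birth of the small circle, then
$$(\varepsilon\,\theta\, S)(\bar S\,\theta^{-1}\iota)
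=\varepsilon\, H(P)\,\iota=2,$$
since $\varepsilon H(P)\iota$ is a torus.
\end{proof}

\subsection{The differential}
Let $\pi$ be a pair of strands of $D^s$, and let $P$ be a point on its left
strand which is not a crossing. Give $D^s$ the chessboard coloring with white
unbounded region. Put $\sigma(P)=1$ or $-1$ according as the region next to $P$
on the side of the other strand of $\pi$ is black or white. Define
$$X_\pi=\tfrac12\,\sigma(P)H(P)\colon\Kh(D^s)\longrightarrow\Kh(D^s).$$
When $P$ passes a crossing, both $\sigma(P)$ and $H(P)$ change sign, so $X_\pi$
does not depend on $P$.

Given a satisfactory choice of signs, the colored bracket is
$$\br{D_\fn}_{\alpha,\beta}^{\,i}=\bigoplus_{|s|=i}\Kh(D^s),\qquad
d=\sum_e a_e\,(\alpha+\beta X_{\pi(e)}),$$
where $\pi(e)$ is the pair added by $e$.

\section{Invariance}\label{inv}

Two diagrams of the same framed link are related by planar isotopies, second and
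third Reidemeister moves, and the move which cancels two adjacent curls of
opposite writhe \cite[Chapter 1]{Oh}. A planar isotopy carries the whole
construction along. So let $D'$ differ from $D$ by one of the other three moves,
in a disk $\Delta$.

The tangles $D\cap\Delta$ and $D'\cap\Delta$ are braidlike, and they are isotopic
as framed tangles. For every pairing $s$ we can therefore choose a sequence of
Reidemeister moves from $D^s$ to $D'^s$ in the interior of $\Delta$. It induces
an isomorphism
$$\rho_s\colon\Kh(D^s)\longrightarrow\Kh(D'^s).$$
We also allow $D'=D$, with $\Delta$ empty and $\rho_s$ the identity.

\subsection{Cutting the annuli}

\begin{prop}\label{cut}
Let $s\subset t$ be pairings. Consider the morphisms $\Kh(D^s)\to\Kh(D'^t)$
obtained by composing some annulus maps of $D$, one map $\rho_u$, and some annulus
maps of $D'$, with all base points outside $\Delta$. Any two of them agree up to
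sign, already over $\Z$.
\end{prop}

\begin{proof}
Cut $D$ at the points of $D\cap\partial\Delta$, at the base points used by the
two morphisms, and at enough further points outside $\Delta$ that every piece
other than $D\cap\Delta$ is a single crossing or a simple arc. We regard each
piece as a tangle in its own disk. The same points cut $D'$ into braidlike pieces
$T_1,\dots,T_r$ in the same disks. Let $f$ be either of the two morphisms. We
rewrite its movie in two steps.

First, whenever the tip of a strip is about to be pulled through a cut point $z$,
we instead perform a saddle across the strip at $z$, and let the small circle that
splits off die (Figure 1). This does not change $f$. Indeed, no crossing is
involved, and the old and new cobordisms in $\R^2\times I$ are isotopic, since
the saddle cancels the death.

\begin{center}
\setlength{\unitlength}{1pt}
\begin{picture}(300,54)(0,-10)
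\put(70,20){\oval(130,14)[l]}
\multiput(40,4)(0,6){6}{\line(0,1){3}}
\put(37,-6){$z$}
\put(81,20){\vector(1,0){30}}
\put(82,26){\scriptsize saddle}
\put(135,20){\oval(26,14)}
\multiput(153,4)(0,6){6}{\line(0,1){3}}
\put(150,-6){$z$}
\put(185,20){\oval(54,14)[l]}
\put(200,20){\vector(1,0){30}}
\put(203,26){\scriptsize death}
\multiput(262,4)(0,6){6}{\line(0,1){3}}
\put(259,-6){$z$}
\put(294,20){\oval(54,14)[l]}
\end{picture}

Figure 1 {\it The tip passes a cut point}
\end{center}

The movie now has exactly one saddle for each pair of $t\setminus s$ and each cut
point on the component of this pair. Every other move takes place inside the disk
of a single piece.

Second, each saddle occurs in a small disk which no earlier move has touched. So
we may perform all the saddles first. Their product $\Sigma$ depends only on $s$,
$t$ and the cut points. Let $\hat T_j$ be the tangle which $\Sigma$ leaves in the
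$j$--th disk. Since moves in different disks commute,
$$f=\pm(f_1\otimes\dots\otimes f_r)\circ\Sigma,$$
where $f_j$ is induced by a movie without saddles and births from $\hat T_j$ to
the cable $T_j^t$. This cable is braidlike. By Lemma \ref{deaths}, each $f_j$ is
the same for the two morphisms, up to sign.
\end{proof}

The case $D'=D$ shows that $\pm a_e$ does not depend on the base point. So we may
always take the base points outside $\Delta$.

\subsection{Signs}\label{signs}
Order the set of all pairs. For an edge $e\colon s\to t$, put
$\eta(e)=(-1)^m$, where $m$ is the number of pairs of $s$ that precede $\pi(e)$.
The product of $\eta$ around any square is $-1$. Hence multiplication by $\eta$
is a bijection between the satisfactory choices of signs and the
\emph{commutative} ones, for which all squares commute.

\begin{lem}\label{signlem}
\textup{(a)} A commutative choice of signs exists.

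\textup{(b)} Given commutative choices $(a_e)$ for $D$ and $(a'_e)$ for $D'$, we
can change the signs of the maps $\rho_s$ so that $\rho_ta_e=a'_e\rho_s$ for every
edge $e\colon s\to t$.
\end{lem}

\begin{proof}
(a) For every $s$, fix a composition $\kappa_s$ of annulus maps along some path
from the empty pairing to $s$. By Proposition \ref{cut}, we can choose the sign of
each $a_e$ so that $a_e\kappa_s=\kappa_t$. The two compositions around a square
starting at $s$ then agree after precomposition with $\kappa_s$. They are equal,
because $\kappa_s$ is an epimorphism by Lemma \ref{epi}.

(b) Let $\kappa_s$ and $\kappa'_s$ be the compositions of the $a_e$ and of the
$a'_e$ along a path from $\emptyset$ to $s$. A path is an ordering of the pairs of
$s$, and squares commute, so the path does not matter. By Proposition \ref{cut},
we can choose the sign of each $\rho_s$ so that
$\rho_s\kappa_s=\kappa'_s\rho_\emptyset$. Then
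$$\rho_ta_e\kappa_s=\rho_t\kappa_t=\kappa'_t\rho_\emptyset
=a'_e\kappa'_s\rho_\emptyset=a'_e\rho_s\kappa_s,$$
and we cancel $\kappa_s$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Satisfactory choices exist by Lemma \ref{signlem}(a).

The maps $X_\pi$ commute with each other. Moreover, $X_\pi$ commutes with every
$\rho_s$, and with $a_e$ whenever $\pi(e)$ is disjoint from $\pi$. To see this,
take its point $P$ outside $\Delta$ and away from the crossings of $D$. The movies
in question do not touch $P$. They change the chessboard coloring only inside
$\Delta$ or inside the band of $\pi(e)$, so they preserve $\sigma(P)$.

Consequently, for a satisfactory choice, the entry of $d^2$ from $s$ to
$s\cup\{\pi,\pi'\}$ is the sum of the two compositions of annulus maps around
this square, precomposed with $(\alpha+\beta X_\pi)(\alpha+\beta X_{\pi'})$. This
sum is zero, so the bracket is a complex.

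Now take any satisfactory choices $(a_e)$ for $D$ and $(a'_e)$ for $D'$. Lemma
\ref{signlem}(b), applied to $(\eta(e)a_e)$ and $(\eta(e)a'_e)$, gives signs for
which $\rho_ta_e=a'_e\rho_s$. Hence
$$\rho_t\,a_e\,(\alpha+\beta X_{\pi(e)})
=a'_e\,(\alpha+\beta X_{\pi(e)})\,\rho_s$$
for every edge $e\colon s\to t$. Thus $\bigoplus_s\rho_s$ is an isomorphism from
$\br{D_\fn}_{\alpha,\beta}$ to $\br{D'_\fn}_{\alpha,\beta}$, and it preserves all
gradings. The case $D'=D$ gives independence of the signs, and the other cases
give independence of the diagram. \qed

\begin{rem}
The bracket $\br{D_\fn}_{1,0}$ makes sense over $\Z$, and the theorem holds there
as well. The only step to check is the cancellation of $\kappa_s$ in Lemma
\ref{signlem}. The identities it produces hold over $\Z$ up to sign, by
Proposition \ref{cut}, and they hold exactly once $2$ is inverted. After inverting
$2$, both sides are epimorphisms onto the complex of a link. This complex is not
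contractible, since the Jones polynomial of a link is nonzero. So neither side
equals its negative, and the sign over $\Z$ is $+$.
\end{rem}

\end{document}
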